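\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cI}{\mathbf{I}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cU}{\mathbf{U}}
\newcommand{\cV}{\mathbf{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Inj}{\mathbf{Inj}}
\newcommand{\PInj}{\mathbf{PInj}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Amalgamable shapes via hom-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen characterized the finitely generated categories $\cI$ for which the amalgamation and joint embedding properties suffice to produce a cocone over any diagram of shape $\cI$.  We give a short proof of this theorem, including its refinements for finite posets.  The main implication says that it is enough to test $\cI$ on sets and injections.  We prove it by induction on the number of objects, taking as test diagram the image of a partly amalgamated diagram under a hom-functor.  This implication then needs no inverse categories, no fundamental groupoids, and no reduction to posets.
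\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this note is a theorem about the two axioms behind Fra\"iss\'e's construction in model theory \cite[\S7.1]{H}.  For an arbitrary category $\cC$, they read as follows:
\begin{itemize}
\item the \defn{joint embedding property (JEP)}: any finitely many objects (possibly none) admit arrows into a common object;
\item the \defn{amalgamation property (AP)}: for any two arrows $u, u'$ with the same domain, there are arrows $g, g'$ with $gu = g'u'$.
\end{itemize}
Each axiom asks for cocones over diagrams of certain shapes.  Some further shapes, such as finite zigzags, come for free.  Others do not: the category $\Inj$ of sets and injections satisfies both axioms, but two distinct parallel injections never have a cocone in it.

\begin{question}
For which shapes do the AP and the JEP force a cocone to exist?
\end{question}

Categorical treatments of Fra\"iss\'e's construction were given by Kubi\'s \cite{K} and Caramello \cite{C}.  Par\'e \cite{P} used the fundamental groupoid to settle the corresponding question about building colimits from pushouts.  The question above was answered by Chen \cite{Ch}:

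\begin{theorem}[Chen]
\label{thm:main}
For a finitely generated category $\cI$, conditions (i)--(iii) are equivalent.
\begin{enumerate}
\item[(i)] Whenever $\cC$ has the AP and the JEP, all diagrams $\cI \to \cC$ have cocones.
\item[(ii)] All diagrams $\cI \to \Inj$ have cocones.  (For finite $\cI$, one may restrict to finite sets.)
\item[(iii)] $\cI$ is upward-simply-connected (Definition~\ref{def:L}).
\end{enumerate}
For a finite poset $\cI$, each of the next two conditions is equivalent to them as well.
\begin{enumerate}
\item[(iv)] All upward-closed subsets of $\cI$ are simply-connected (Definition~\ref{def:pi1}).
\item[(v)] $\cI$ is forest-like (Definition~\ref{def:tree}).
\end{enumerate}
Finally, (i) holds with the JEP omitted iff $\cI$ is connected and satisfies (ii).
\end{theorem}

The substantial implication is (ii)$\implies$(i).  The proof in \cite{Ch}, which is the only earlier one we know of, reaches it through all the other conditions.  It obtains (iii) from a Wagner--Preston representation of an inverse category $\cL(\cI)$.  It then replaces $\cI$ by a quotient, which is shown to have the same $\cL$ and to be equivalent to a finite poset.  For this poset, (iv) comes from a faithfulness lemma for $\cL$, and (v) from the Hasse diagram of a further quotient.  The cocone is built from (v).

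Our proof goes straight from (ii) to (i), without determining the structure of $\cI$.  Suppose that all arrows of $\cC$ are monic, and let $F : \cI \to \cC$.  Remove a minimal object $A$ from $\cI$, and inductively amalgamate $F$ on each remaining component into a single object.  The AP will finish the job, provided that the resulting diagram has only one arrow from $F(A)$ to each of these objects.  But $\Hom_\cC(F(A),-)$ turns \emph{that diagram} into a diagram of injections, and a cocone over the latter forces exactly this uniqueness.  This is Proposition~\ref{prop:monic}, the main new point of the paper.

The other conditions are handled separately, also with less machinery.  For (ii)$\implies$(iii), a single hom-functor replaces the representation theorem.  The faithfulness lemma becomes unnecessary, since (ii) visibly passes to upward-closed subcategories.  For (iv)$\implies$(v), we write down a functor to $\mathbb{Z}$.

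Several ingredients are taken from \cite{Ch}: the scheme of inducting by removing a minimal object, the passage from monic to arbitrary $\cC$ (Corollary~\ref{cor:general}), and the easy arguments for (iii)$\implies$(ii), for finite sets, and for the necessity of connectedness.  Our proofs of (ii)$\implies$(iii) and (v)$\implies$(i) are shortened forms of Chen's.  All of these are proved in full here.  The only facts we quote are the elementary rules for inverse categories in Section~\ref{sec:inverse}.

Section~\ref{sec:prelims} contains definitions and three small lemmas.  Section~\ref{sec:sets} treats condition (iii), and Section~\ref{sec:posets} conditions (iv) and (v).  Section~\ref{sec:general} proves (ii)$\implies$(i); it can be read immediately after Lemma~\ref{lem:collapse}.

\section{Preliminaries}
\label{sec:prelims}

A \defn{diagram} of shape $\cI$ is a functor $F : \cI \to \cC$, where $\cI$ is small and $\cC$ is locally small.\footnote{The latter is no restriction: a small diagram in a category with the AP (and the JEP) lies in a small subcategory with the same properties, obtained by adding witnesses in $\omega$ stages.}  A \defn{cocone} over $F$ is an object $X$ with arrows $f_J : F(J) \to X$ satisfying $f_{J'} F(i) = f_J$ for all $i : J \to J'$ in $\cI$.  A diagram is \defn{constant} on a subcategory if it sends all arrows of that subcategory to the identity of one object.

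We call a category \defn{monic} if all its arrows are monomorphisms, and \defn{finitely generated} if all its arrows are composites of members of some finite set of arrows; in the latter case it has finitely many objects.  It is \defn{connected} if it is nonempty and any two objects are joined by a zigzag of arrows.  Posets are viewed as categories, with an arrow $J \to J'$ when $J \le J'$.  A full subcategory $\cK \subseteq \cI$ is \defn{upward-closed} if every arrow of $\cI$ that starts in $\cK$ ends in $\cK$.  The connected components of such a $\cK$ are again upward-closed in $\cI$.

We say that $\cI$ is \defn{$\Inj$-amalgamable} if all diagrams $\cI \to \Inj$ have cocones.

\begin{lemma}
\label{lem:restrict}
Upward-closed subcategories of an $\Inj$-amalgamable category are $\Inj$-amalgamable.
\end{lemma}
\begin{proof}
Extend a diagram on the subcategory by sending all other objects to $\emptyset$.
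\end{proof}

\begin{lemma}
\label{lem:wide}
Given arrows $u_k : Z \to X_k$ $(1 \le k \le n)$ in a category with the AP, there are arrows $g : Z \to Y$ and $g_k : X_k \to Y$ with $g_k u_k = g$ for all $k$.
\end{lemma}
\begin{proof}
Start with $g = 1_Z$, and amalgamate the current $g$ with each $u_k$ in turn.
\end{proof}

The next lemma lets us absorb partial cocones into the diagram.

\begin{lemma}
\label{lem:collapse}
Suppose that $F : \cI \to \cC$ has a cocone on each of the disjoint upward-closed subcategories $\cK_1, \dotsc, \cK_n$.  Then there is a natural transformation from $F$ to a diagram $F' : \cI \to \cC$ that is constant on each $\cK_k$.  In particular, if $F'$ has a cocone, so does $F$.
\end{lemma}
\begin{proof}
Let $(X, (f_J)_J)$ be a cocone over $F|\cK_1$.  For $i : J \to J'$, put
\[
F'(i) :=
\begin{cases}
F(i) & \text{if } J, J' \notin \cK_1, \\
f_{J'} F(i) & \text{if } J \notin \cK_1,\ J' \in \cK_1, \\
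1_X & \text{if } J, J' \in \cK_1.
\end{cases}
\]
By the cocone equations, $F'$ is a functor, and the $f_J$ together with identities outside $\cK_1$ form a natural transformation $F \to F'$.  Nothing has changed on $\cK_2, \dotsc, \cK_n$, so we may repeat.
\end{proof}

\subsection{Groupoids and inverse categories}
\label{sec:inverse}

The following notions are needed only because they occur in conditions (iii) and (iv).

\begin{definition}
\label{def:pi1}
The \defn{fundamental groupoid} $\pi_1(\cI)$ is obtained by formally inverting all arrows of $\cI$.  We call $\cI$ \defn{simply-connected} if any two parallel arrows of $\pi_1(\cI)$ are equal, or equivalently, if all endomorphisms in $\pi_1(\cI)$ are identities.  (Connectedness is not required.)
\end{definition}

\begin{definition}
A category is an \defn{inverse category} if for each arrow $f$ there is exactly one arrow $f^{-1}$ with $f f^{-1} f = f$ and $f^{-1} f f^{-1} = f^{-1}$.
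\end{definition}

Groupoids are examples, as is the category $\PInj$ of sets and partial injections.  In any inverse category, $(f^{-1})^{-1} = f$ and $(hf)^{-1} = f^{-1} h^{-1}$, the arrows $f^{-1} f$ and $f f^{-1}$ are idempotent, and idempotents on the same object commute; see \cite[\S2]{Li}.

\section{Diagrams of sets}
\label{sec:sets}

Here we prove (ii)$\iff$(iii), for any small $\cI$.  Given $F : \cI \to \Inj$, let $\approx$ be the equivalence relation on the disjoint union of the $F(J)$ generated by $x \approx F(i)(x)$.  Then $F$ has a cocone iff
\begin{equation}
\label{eq:sep}
x \approx y \implies x = y \qquad \text{for all } J \in \cI \text{ and } x, y \in F(J).
\end{equation}
Indeed, every cocone identifies equivalent elements, and under \eqref{eq:sep} the maps to the quotient by $\approx$ form a cocone of injections.

\begin{definition}[{\cite[\S3]{Ch}}]
\label{def:L}
Let $\cL(\cI)$ be the inverse category freely generated by the category $\cI$, subject to $i^{-1} i = 1$ for all arrows $i$ of $\cI$.  (We use the same letter for $i$ and its image.)  So $\cL(\cI)$ has the objects of $\cI$, its arrows are composites of arrows $i$ and $i^{-1}$, and every functor $F$ from $\cI$ to an inverse category with all $F(i)^{-1} F(i) = 1$ extends uniquely to $\cL(\cI)$.  We call $\cI$ \defn{upward-simply-connected} if all endomorphisms in $\cL(\cI)$ are idempotent.
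\end{definition}

\begin{proposition}
\label{prop:L}
A small category $\cI$ is $\Inj$-amalgamable iff it is upward-simply-connected.
\end{proposition}
\begin{proof}
($\Longrightarrow$) Fix $A \in \cI$.  Since $i^{-1} i = 1$, the diagram $J \mapsto \Hom_{\cL(\cI)}(A, J)$ on $\cI$ consists of injections.  Take a cocone over it, and write $c$ for all of its maps, so that $c(ig) = c(g)$ for $i$ in $\cI$.  We claim that every $f : J \to J'$ in $\cL(\cI)$ satisfies
\[
c(fg) = c(f^{-1} f g) \qquad \text{for all } g : A \to J \text{ in } \cL(\cI).
\]
For $f = i$ and $f = i^{-1}$, this is the cocone equation.  Suppose it holds for $f$ and $h$, and put $e := (hf)^{-1} hf = f^{-1} h^{-1} h f$.  Then $f^{-1} f e = e$, and $fe = h^{-1} h f$ because idempotents commute.  So
\[
c(hfg) = c(h^{-1} h f g) = c(feg) = c(f^{-1} f e g) = c(eg),
\]
which is the claim for $hf$.  Now take $f : A \to A$ and $g = 1_A$.  As $c$ is injective on $\Hom_{\cL(\cI)}(A, A)$, we get $f = f^{-1} f$, an idempotent.

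($\Longleftarrow$) Extend $F : \cI \to \Inj$ to $\tilde F : \cL(\cI) \to \PInj$.  If $x \approx y$ in $F(J)$, then $y$ is reached from $x$ by finitely many maps $F(i)$ and their partial inverses, so $y = \tilde F(f)(x)$ for some $f : J \to J$ in $\cL(\cI)$.  An idempotent partial injection fixes each point of its domain.  Hence $x = y$, proving \eqref{eq:sep}.
\end{proof}

This also settles the parenthetical in (ii).  Suppose $\cI$ is finite.  A failure of \eqref{eq:sep} is witnessed by a finite chain of elements, whose images under all the $F(i)$ form a subdiagram of finite sets in which \eqref{eq:sep} still fails.  And for a diagram of finite sets satisfying \eqref{eq:sep}, the quotient cocone is finite.

\section{Finite posets}
\label{sec:posets}

Here we prove (ii)$\implies$(iv)$\implies$(v)$\implies$(i) for finite posets.

\begin{corollary}
\label{cor:sc}
If $\cI$ is $\Inj$-amalgamable, then each upward-closed $\cK \subseteq \cI$ is simply-connected.
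\end{corollary}
\begin{proof}
By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:L}, all endomorphisms in $\cL(\cK)$ are idempotent.  The canonical functor $\cL(\cK) \to \pi_1(\cK)$ is the identity on objects and surjective on arrows.  So all endomorphisms in $\pi_1(\cK)$ are idempotent and invertible, hence identities.
\end{proof}

\begin{definition}[{\cite[\S4]{Ch}}]
\label{def:tree}
The \defn{tree-like} posets form the least class closed under the following operation.  Take $n \ge 0$ tree-like posets $\cK_1, \dotsc, \cK_n$ with connected upward-closed subsets $\cU_k \subseteq \cK_k$, and add to the disjoint union of the $\cK_k$ a new minimal point $A$, with $A < J$ iff $J \in \bigcup_k \cU_k$.  Finite disjoint unions of tree-like posets are called \defn{forest-like}.
\end{definition}

\begin{proposition}
A finite poset $\cI$ whose upward-closed subsets are all simply-connected is forest-like.
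\end{proposition}
\begin{proof}
We may assume that $\cI$ is connected, and we show by induction on its size that it is tree-like.  Let $A$ be minimal.  The components $\cK_k$ of $\cI \setminus \{A\}$ are tree-like by induction.  Each $\cU_k := \{J \in \cK_k \mid A < J\}$ is upward-closed, and is nonempty since $\cI$ is connected.  Let $\cV$ be a component of $\cU_k$; we must show that $\cV = \cU_k$.

Give weight $1$ to the arrows from $A$ into $\cV$, and weight $0$ to all other arrows of $\cI$.  Weights add under composition, because $A$ is minimal and $A < J \le J'$ implies $(J \in \cV \iff J' \in \cV)$.  They therefore define a functor from $\pi_1(\cI)$ to the group $\mathbb{Z}$.  If there were $J \in \cU_k \setminus \cV$, we could go from $A$ up into $\cV$, along a zigzag in $\cK_k$ to $J$, and back down to $A$.  This loop has weight $1$, which is impossible as $\cI$ is simply-connected.
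\end{proof}

\begin{proposition}
If $\cI$ is forest-like and $\cC$ has the AP and the JEP, then each $F : \cI \to \cC$ has a cocone.
\end{proposition}
\begin{proof}
By the JEP, it is enough to treat a tree-like $\cI$, built as in Definition~\ref{def:tree}.  By induction and Lemma~\ref{lem:collapse}, we may assume that $F$ is constant on each $\cK_k$.  Since $\cU_k$ is connected, $F$ then sends all arrows from $A$ into $\cU_k$ to a single arrow $u_k$.  Lemma~\ref{lem:wide} gives the cocone.
\end{proof}

\section{Finitely generated shapes}
\label{sec:general}

We come to (ii)$\implies$(i), which uses nothing from the previous two sections.  We first take $\cC$ to be monic, as it is in Fra\"iss\'e theory.

\begin{proposition}
\label{prop:monic}
Let $\cI$ be connected and $\Inj$-amalgamable, with finitely many objects.  If $\cC$ is monic and has the AP, then each $F : \cI \to \cC$ has a cocone.
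\end{proposition}
\begin{proof}
We induct on the number of objects.  Choose an object $A$ that is minimal for the preorder ``there is an arrow $J \to J'$'', and let $M$ be the set of objects with an arrow to $A$.  By minimality, each of these also receives an arrow from $A$.  The full subcategory on the objects outside $M$ is upward-closed; let $\cK_1, \dotsc, \cK_n$ ($n \ge 0$) be its components.  By Lemma~\ref{lem:restrict} and induction, each $F|\cK_k$ has a cocone.  By Lemma~\ref{lem:collapse}, we may thus assume that $F$ is constant on each $\cK_k$.

Partition the objects of $\cI$ into \emph{blocks}: the $\cK_k$, and the singletons $\{J\}$ for $J \in M$.  As $\cI$ is connected, each $\cK_k$ receives an arrow from $M$.  So every block receives an arrow from $A$.

Since $\cC$ is monic, $J \mapsto \Hom_\cC(F(A), F(J))$ is a diagram $\cI \to \Inj$.  Let $(c_J)_J$ be a cocone over it.  The diagram is constant on each connected $\cK_k$, so the injection $c_J$ depends only on the block of $J$.  For every $s : A \to J$, the cocone equation gives
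\[
c_J(F(s)) = c_A(1_{F(A)}).
\]
Therefore \emph{$F$ sends all arrows from $A$ into a given block $B$ to one and the same arrow $u_B$.}

By Lemma~\ref{lem:wide}, choose $g$ and $g_B$ with $g_B u_B = g$ for all blocks $B$.  Put $f_J := g_B$ for $J \in B$, so that $f_J F(s) = g$ for all $s : A \to J$.  We check that $f_{J'} F(i) = f_J$ for each $i : J \to J'$.  If $J \in \cK_k$, then $J' \in \cK_k$ and $F(i)$ is an identity, so this is clear.  If $J \in M$, pick $s : A \to J$ and $r : J \to A$.  Then $F(r) F(s) = u_{\{A\}} = F(1_A)$ and $F(r)$ is monic, so $F(s)$ is invertible.  We may thus cancel it from $f_{J'} F(i) F(s) = g = f_J F(s)$.
\end{proof}

To drop the assumption that $\cC$ is monic, we follow \cite[\S5]{Ch}.  The relation used below is familiar from the calculus of fractions \cite{GZ}.

\begin{corollary}
\label{cor:general}
Let $\cI$ be connected, $\Inj$-amalgamable and finitely generated.  If $\cC$ has the AP, then each $F : \cI \to \cC$ has a cocone.
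\end{corollary}
\begin{proof}
For parallel arrows of $\cC$, write $f \sim f'$ if $hf = hf'$ for some $h$, called a witness.  By Lemma~\ref{lem:wide}, finitely many related pairs with the same codomain have a common witness.  In particular, $\sim$ is an equivalence relation.  It is clearly preserved by precomposition.  Moreover,
\[
f \sim f' \iff kf \sim kf'
\]
for any $k$ composable with $f$: the implication from right to left is trivial, and if $h$ witnesses $f \sim f'$ and $h'h = k'k$ is given by the AP, then $k'$ witnesses $kf \sim kf'$.  So $\cC/{\sim}$ is a monic category, and it inherits the AP.

By Proposition~\ref{prop:monic}, the image of $F$ in $\cC/{\sim}$ has a cocone.  That is, there are arrows $f_J : F(J) \to X$ in $\cC$ with $f_{J'} F(i) \sim f_J$ for all $i : J \to J'$.  Let $h$ be a common witness as $i$ ranges over a finite generating set.  Then $(h f_J)_J$ satisfies the cocone equation for the generators, hence for their composites.
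\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pushouts and disjoint unions of sets show that $\Inj$ has the AP and the JEP, so (i)$\implies$(ii).  For the converse, apply Corollary~\ref{cor:general} to each of the finitely many components of $\cI$, as Lemma~\ref{lem:restrict} permits, and join the resulting cocones by the JEP.  Section~\ref{sec:sets} gives (ii)$\iff$(iii) and the reduction to finite sets, and Section~\ref{sec:posets} adds (iv) and (v) for finite posets.

For the last assertion, one direction is Corollary~\ref{cor:general}.  Conversely, suppose that (i) holds with the JEP omitted.  Then (ii) holds.  The discrete category on the set of components of $\cI$ has the AP, and the projection of $\cI$ onto it has a cocone only if there is exactly one component.  So $\cI$ is connected.
\end{proof}

\begin{thebibliography}{GZ}

\bibitem[C]{C} O.~Caramello, \emph{Fra\"iss\'e's construction from a topos-theoretic perspective}, Log. Univers. \textbf{8} (2014), 261--281.

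\bibitem[Ch]{Ch} R.~Chen, \emph{Amalgamable diagram shapes}, J. Symb. Log. \textbf{84} (2019), 88--101.  Section numbers refer to arXiv:1606.06777.

\bibitem[GZ]{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.

\bibitem[H]{H} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem[K]{K} W.~Kubi\'s, \emph{Fra\"iss\'e sequences: category-theoretic approach to universal homogeneous structures}, Ann. Pure Appl. Logic \textbf{165} (2014), 1755--1811.

\bibitem[Li]{Li} M.~Linckelmann, \emph{On inverse categories and transfer in cohomology}, Proc. Edinb. Math. Soc. \textbf{56} (2013), 187--210.

\bibitem[P]{P} R.~Par\'e, \emph{Simply connected limits}, Canad. J. Math. \textbf{42} (1990), 731--746.

\end{thebibliography}

\end{document}
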